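\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\NN}{\mathbb N}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\fA}{\mathfrak A}
\newcommand{\ofA}{\overline{\mathfrak A}}
\newcommand{\fK}{\mathfrak K}
\newcommand{\fP}{\mathfrak P}
\newcommand{\fR}{\mathfrak R}
\newcommand{\bV}{\boldsymbol V}
\newcommand{\res}{\upharpoonright}
\newcommand{\Ad}{\operatorname{Ad}}

\title{The resolvent algebra of non-relativistic Bose fields:\\
a short proof of stability under pair interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

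\begin{abstract}
\noindent
Buchholz proved that a natural completion of the gauge invariant resolvent
algebra of a non-relativistic Bose field is stable under the dynamics given by
any continuous pair potential vanishing at infinity. A short, self-contained
proof of this theorem is presented. On the states with at most $n$ particles,
the algebra is generated by the operators $a^*(f)a(g)$. This reduces the theorem
to the compactness of a single two-particle operator, which follows from a
Hilbert--Schmidt estimate. The description of the algebra as an inverse limit of
approximately finite dimensional algebras, on which the original proof rests, is
no longer needed and is recovered as a by-product.
\end{abstract}

\section{Introduction}

The resolvent algebra was introduced by Buchholz and Grundling \cite{BuGr} as a
C*-algebra for the canonical commutation relations that admits interacting
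dynamics. For a Bose field on $\RR^s$, the Hamiltonians of interest are
\begin{equation}\label{e1.1}
H=\int\! dx\;\partial a^*(x)\,\partial a(x)
+\int\! dx\!\int\! dy\; a^*(x)a^*(y)\,V(x-y)\,a(x)a(y)\,,
\end{equation}
where $V\in C_0(\RR^s)$ is real and even. Buchholz \cite[Thm.~4.6]{Bu18} showed
that they induce automorphisms of an algebra $\ofA$ which extends the gauge
invariant part $\fA$ of the resolvent algebra. This action is continuous on each
$n$-particle space, and it gives rise to a C*-dynamical system on a dense
subalgebra. We give here a simpler proof of this theorem under the same
hypotheses.

The original argument treats one particle number at a time. The restrictions of
$\fA$ to the $n$-particle spaces are determined with the help of the ideal
structure of the resolvent algebra. A cluster argument then yields coherence
conditions between them, which characterize $\ofA$ as an inverse limit. Next,
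each restriction is embedded into an algebra for distinguishable particles,
where the Dyson series is analyzed term by term. Finally, a localization
argument shows that the dynamics respects the coherence conditions. The result
was extended in \cite{Bu20} to operators changing the particle number, and
Siebert \cite{Si} carried the method over to Fermi fields. Deuchert, Lampart and
Lemm \cite{DeLaLe} gave a somewhat simpler proof for bosons on a lattice, where
the Laplacian is bounded. They too use the inverse limit and verify the
coherence conditions separately.

We work instead on the space of all states with \emph{at most} $n$ particles.
Since $\ofA$ is defined by its restrictions to these spaces, no coherence
condition has to be checked. The restricted algebra is generated by the
operators $a^*(f)a(g)$. By the Leibniz rule, it is enough to commute the time
averaged interaction with one such generator, and this is a two-particle problem
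whatever the value of $n$. A product formula that converges in norm then leads
to the full dynamics.

Several ingredients have precedents. That the operators $a^*(f)a(g)$ generate
the restriction of $\fA$ to a single $n$-particle space is contained in the
proof of \cite[Lem.~3.3]{Bu18}, from which we take their truncation by spectral
projections. Resolvents of the operators $a^*(f)a(f)$ are used as generating
observables in \cite{BuYn}, and Wick monomials serve in \cite{Si} to determine
the fermionic $n$-particle algebras. The idea that a time average makes the
potential compact goes back to \cite{BuGr}. Our Lemma~\ref{l4.1} is a
two-particle variant of the argument with double time integrals in \cite{Bu17}
and \cite[Appendix]{Bu18}. The calculus of Wick operators is standard,
cf.~\cite{AmNi}, and the product formula is the first order Magnus approximation
\cite{Ma} in the interaction picture, cf.~\cite{AnFaLi}. What we add is the
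reduction described above, together with a determination of the generators by
finite dimensional linear algebra. No result of the articles just quoted is
assumed.

Section~2 fixes the notation and lists the textbook facts that are used. In
Sec.~3 we determine the generators and derive from them the inverse limit
theorem \cite[Thm.~3.5]{Bu18}. The theorem on the dynamics is proved in Sec.~4,
and Sec.~5 contains concluding remarks.

\section{Framework}

Let $\cH_n$ be the $n$-fold tensor power of $L^2(\RR^s)$, $s\in\NN$, and let
$S_n$ be the projection onto its symmetric subspace $\cF_n$. We write
$\cF=\bigoplus_{n=0}^\infty\cF_n$ for Fock space, $N$ for the particle number
operator, and $\cF_{\le n}=\bigoplus_{m=0}^n\cF_m$. An operator is called
number preserving if it leaves each $\cF_n$ invariant. The norm of its
restriction to $\cF_n$ is denoted by $\|\cdot\|_n$, so its norm on $\cF_{\le n}$
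is $\max_{m\le n}\|\cdot\|_m$. Integrals of operators are taken in the strong
operator topology.

\medskip\noindent\textit{Fields:} The creation and annihilation operators satisfy
$[a(f),a^*(g)]=\langle f,g\rangle\,1$, with $a^*(g)$ linear in $g$. Let
$\phi(f)$ be the selfadjoint closure of $a^*(f)+a(f)$. The resolvent algebra
$\fR$ is the unital C*-algebra on $\cF$ generated by the operators
$(i\lambda+\phi(f))^{-1}$, where $\lambda\in\RR\setminus\{0\}$ and $f$ lies in
the space $\cD(\RR^s)$ of complex test functions with compact support. Its
subalgebra $\fA$ consists of the elements commuting with the gauge
transformations $e^{iuN}$, $u\in\RR$.

\medskip\noindent\textbf{Definition:} For $n\in\NN_0$ let
$\fA_{\le n}\doteq\fA\res\cF_{\le n}$. The algebra of observables $\ofA$ is the
set of bounded operators $A$ on $\cF$ such that $A\res\cF_{\le n}\in\fA_{\le n}$
for all $n\in\NN_0$.

\medskip
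Being a homomorphic image of a C*-algebra, $\fA_{\le n}$ is norm closed. Hence
$\ofA$ is a unital C*-algebra of number preserving operators, in which $\fA$ is
dense with regard to the seminorms $\|\cdot\|_n$.

In what follows, $L$ always denotes a finite dimensional complex subspace of
$\cD(\RR^s)$. One has the factorization
\begin{equation}\label{e2.1}
\cF\simeq\cF(L)\otimes\cF(L^\perp)\,,\qquad
\cF_n\simeq\bigoplus_{m=0}^n\cF_m(L)\otimes\cF_{n-m}(L^\perp)\,,
\end{equation}
where $\cF(L)$ and $\cF(L^\perp)$ are the Fock spaces over $L$ and over its
orthogonal complement in $L^2(\RR^s)$. For $f\in L$, the operators $a(f)$,
$a^*(f)$ and the resolvents of $\phi(f)$ act on the first factor only.

\medskip\noindent\textit{Wick operators:} For a bounded operator $C$ on $\cF_m$
and $n\ge m$, put $C\otimes_s1_{n-m}\doteq S_n(C\otimes1_{n-m})\res\cF_n$, where
$1_{n-m}$ is the identity on $\cH_{n-m}$. The second quantization $\widehat C$
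vanishes on $\cF_n$ for $n<m$ and is otherwise given by
\begin{equation}\label{e2.2}
\widehat C\res\cF_n\doteq\binom nm\,C\otimes_s1_{n-m}\,,
\qquad\text{so that}\qquad
\|\widehat C\|_n\le\binom nm\|C\|\,.
\end{equation}
For $m=1$ and $m=2$ these are the familiar sums $\sum_jC_j$ and
$\sum_{j<k}C_{jk}$ over particles and pairs of particles. The Wick monomials
arise from operators of rank one,
\begin{equation}\label{e2.3}
a^*(f_1)\cdots a^*(f_m)\,a(g_m)\cdots a(g_1)=\widehat C\,,\qquad
C=m!\,|S_m(f_1\otimes\cdots\otimes f_m)\rangle
\langle S_m(g_1\otimes\cdots\otimes g_m)|\,.
\end{equation}
Let $\fP(L)$ be the linear span of $1$ and these monomials with $f_j,g_j\in L$,
and let $\fP\doteq\bigcup_L\fP(L)$. By the commutation relations, the product
$a^*(f_1)a(g_1)\cdots a^*(f_m)a(g_m)$ differs from \eqref{e2.3} by monomials of
lower degree. So, by induction on the degree, $\fP(L)$ is the unital *-algebra
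generated by the operators $a^*(f)a(g)$, $f,g\in L$.

Since $\widehat C$ equals $C$ on $\cF_m$ and vanishes on states with fewer
particles, every bounded number preserving operator $B$ on $\cF_{\le n}$ has a
unique expansion with bounded coefficients $C_m$ on $\cF_m$,
\begin{equation}\label{e2.4}
B=\sum_{m=0}^n\widehat{C_m}\res\cF_{\le n}\,,\qquad
C_m=\Big(B-\sum_{l<m}\widehat{C_l}\Big)\res\cF_m\,.
\end{equation}
The same holds in the Fock space over $L$.

\medskip\noindent\textit{Hamiltonians:} Let $Q_j,P_j$ be the position and momentum
of the $j$th particle, and let $V_{12}\doteq V(Q_1-Q_2)$ on $\cH_2$. The
selfadjoint operator \eqref{e1.1} is the direct sum of its restrictions
$(H_0+\bV)\res\cF_n$, where
\[
H_0\res\cF_n=\sum_jP_j^2\,,\qquad
\bV\res\cF_n=\sum_{j\ne k}V(Q_j-Q_k)=2\,\widehat{V_{12}}\res\cF_n\,.
\]
Note that $\bV$ is bounded on $\cF_{\le n}$. We put
$\alpha(t)\doteq\Ad e^{itH}$ and $\alpha^{(0)}(t)\doteq\Ad e^{itH_0}$, and use
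the same symbols for the corresponding maps of operators on $\cF_{\le n}$.

\medskip
Two further textbook facts will be used. First, a C*-algebra that acts
irreducibly on a Hilbert space and contains a non-zero compact operator contains
all compact operators \cite[Thm.~2.4.9]{Mu}. Second, for $r\ne0$ the free
propagator $e^{irP^2}$ on $L^2(\RR^s)$ has an integral kernel $G_r(x,y)$ of
constant modulus $(4\pi|r|)^{-s/2}$ \cite[Sec.~IX.7]{ReSi}.

\section{Structure of observables}

The following lemma contains all that is needed about the resolvent algebra.

\begin{lemma}\label{l3.1}
Let $n\in\NN_0$. Then $\fA_{\le n}$ is the norm closure of $\fP\res\cF_{\le n}$.
In particular, it is generated by $1$ and the restrictions of the operators
$a^*(f)a(g)$, and it contains $\widehat C\res\cF_{\le n}$ for every compact
operator $C$ on $\cF_m$, $m\in\NN_0$.
\end{lemma}

\begin{proof}
Let $f\in\cD(\RR^s)$ be normalized. On $\cF(\CC f)\simeq L^2(\RR)$, the fields
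$\phi(f)$ and $\phi(if)$ act as $\sqrt2\,q$ and $\sqrt2\,p$, where $q,p$ is the
Schr\"odinger pair. The C*-algebra generated by their resolvents is irreducible
and contains the non-zero Hilbert--Schmidt operator $(i+q)^{-1}(i+p)^{-1}$.
Hence it contains all compact operators on $\cF(\CC f)$, among them the finite
rank operator $N_f\,\chi_{[0,n]}(N_f)$, where $N_f\doteq a^*(f)a(f)$ and
$\chi_{[0,n]}$ is the characteristic function of $[0,n]$. On $\cF$, this operator
is therefore a gauge invariant element of $\fR$, and it agrees with $N_f$ on
$\cF_{\le n}$. By polarization, $a^*(f)a(g)\res\cF_{\le n}\in\fA_{\le n}$ for all
$f,g\in\cD(\RR^s)$. Thus $\fP\res\cF_{\le n}\subset\fA_{\le n}$.

Conversely, let $A\in\fA$ and $\varepsilon>0$. There is a polynomial in finitely
many resolvents whose distance from $A$ is less than $\varepsilon$. For suitable
$L$, it has the form $M\otimes1$ in the factorization \eqref{e2.1}. The mean over
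the gauge group fixes $A$ and does not increase norms. It turns $M\otimes1$ into
$M'\otimes1$, where $M'$ is number preserving on $\cF(L)$. So
$\|A-M'\otimes1\|<\varepsilon$. Now expand $M'\res\cF_{\le n}(L)$ as in
\eqref{e2.4}. The spaces $\cF_m(L)$ are finite dimensional, so the coefficients
are finite linear combinations of the rank one operators in \eqref{e2.3}. Hence
$M'$ agrees on $\cF_{\le n}(L)$ with an element of $\fP(L)$. By \eqref{e2.1},
$M'\otimes1$ agrees with this element on all of $\cF_{\le n}$. This proves that
$\fP\res\cF_{\le n}$ is dense in $\fA_{\le n}$.

The last assertion follows from the bound \eqref{e2.2}, because the rank one
operators in \eqref{e2.3}, formed with test functions, span a norm dense subspace
of the compact operators on $\cF_m$.
\end{proof}

The rest of this section is not used in Sec.~4. It shows that the structure
theorem of \cite{Bu18} follows quickly from the lemma.

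\medskip\noindent\textbf{Definition:} Let $\fK_n$ be the set of operators
$\sum_{m=0}^nC_m\otimes_s1_{n-m}$ on $\cF_n$, where each $C_m$ is compact on
$\cF_m$. For $n\in\NN$ put
\[
\kappa_n\Big(\sum_{m=0}^nC_m\otimes_s1_{n-m}\Big)\doteq
\sum_{m=0}^{n-1}\frac{n-m}{n}\;C_m\otimes_s1_{n-1-m}\,.
\]
The bounded inverse limit $\fK$ consists of the bounded sequences
$\{K_n\in\fK_n\}_{n\in\NN_0}$ with $\kappa_n(K_n)=K_{n-1}$, $n\in\NN$. It carries
the componentwise operations and the supremum norm.

\begin{theorem}\label{t3.2}
One has $\fA\res\cF_n=\fK_n$, and this C*-algebra is approximately finite
dimensional. The maps $\kappa_n:\fK_n\to\fK_{n-1}$ are well defined surjective
homomorphisms, and $A\mapsto\{A\res\cF_n\}_{n\in\NN_0}$ is an isomorphism of
$\ofA$ onto $\fK$.
\end{theorem}

\begin{proof}
The coefficients in \eqref{e2.4} depend norm continuously on $B$ and have finite
rank if $B\in\fP\res\cF_{\le n}$. So, by Lemma~\ref{l3.1}, $\fA_{\le n}$ consists
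exactly of the sums \eqref{e2.4} with compact coefficients. This gives
$\fA\res\cF_n=\fK_n$. If the spaces $L_j$ increase and have dense union in
$L^2(\RR^s)$, then the finite dimensional *-algebras $\fP(L_j)\res\cF_n$ increase
and have dense union in $\fK_n$.

For $B\in\fP(L)$, relation \eqref{e2.1} gives
$\|B\|_n=\max_{m\le n}\|B\res\cF_m(L)\|$, since none of the spaces
$\cF_{n-m}(L^\perp)$ is zero. Hence $\|A\|_{n-1}\le\|A\|_n$ for all $A\in\fA$ by
Lemma~\ref{l3.1}. So $A\res\cF_n\mapsto A\res\cF_{n-1}$ is a well defined
homomorphism of $\fK_n$ onto $\fK_{n-1}$. It coincides with $\kappa_n$ by
\eqref{e2.2}, because $\binom{n-1}m/\binom nm=(n-m)/n$.

It follows that $A\mapsto\{A\res\cF_n\}$ is an isometric homomorphism of $\ofA$
into $\fK$. Given $\{K_m\}\in\fK$ and $n\in\NN_0$, choose $A\in\fA$ with
$A\res\cF_n=K_n$. Applying $\kappa_n,\kappa_{n-1},\dots$ yields $A\res\cF_m=K_m$
for all $m\le n$. Thus $\bigoplus_mK_m\in\ofA$, and the map is onto.
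\end{proof}

\section{Dynamics of observables}

We begin with the two-particle problem. On $\cH_2$, put
\[
U(u)\doteq e^{iuP^2}\otimes e^{iuP^2}\,,\qquad
V_{12}(u)\doteq U(u)\,V_{12}\,U(u)^*\,,\qquad
T(t)\doteq\int_0^t\!du\;V_{12}(u)\,.
\]
The operator $T(t)$ is bounded and selfadjoint. Since $V$ is even, it commutes
with the exchange of the two particles.

\begin{lemma}\label{l4.1}
Let $K$ be an operator of rank one on $L^2(\RR^s)$ and let $t\in\RR$. Then
$(K\otimes1)\,T(t)$ is compact, and so is $[T(t),\,K\otimes1+1\otimes K]$.
\end{lemma}

\begin{proof}
The operator $T(t)$ is linear in $V$, with $\|T(t)\|\le|t|\,\|V\|_\infty$. So we
may assume that $V$ has compact support, whence $V\in L^2(\RR^s)$. Put
$X(u)\doteq(K\otimes1)\,V_{12}(u)$. For $r\doteq u'-u\ne0$ one has
\[
X(u)^*X(u')=U(u)\;V_{12}\,\big(C\otimes e^{irP^2}\big)\,V_{12}\;U(u')^*\,,
\qquad C\doteq e^{-iuP^2}K^*K\,e^{iu'P^2}\,.
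\]
The rank one operator $C$ has a square integrable kernel $c$, and the operator
between the two unitaries has the kernel
\[
V(x_1-x_2)\;c(x_1,y_1)\;G_r(x_2,y_2)\;V(y_1-y_2)\,.
\]
Integrating its squared modulus first over $x_2,y_2$ and then over $x_1,y_1$
gives the finite value $(4\pi|r|)^{-s}\,\|V\|_2^4\,\|c\|_2^2$. Thus
$X(u)^*X(u')$ is a Hilbert--Schmidt operator for $u\ne u'$.

Now let $\Psi_k\in\cH_2$ be a sequence converging weakly to $0$. In
\[
\|(K\otimes1)\,T(t)\,\Psi_k\|^2
=\int_0^t\!du\int_0^t\!du'\;\langle\Psi_k,\,X(u)^*X(u')\,\Psi_k\rangle
\]
the integrand is uniformly bounded and tends to $0$ for $u\ne u'$. By dominated
convergence the integral tends to $0$, so $(K\otimes1)\,T(t)$ is compact. The
other three terms of the commutator are obtained by replacing $K$ with $K^*$ and
taking adjoints, and by exchanging the particles.
\end{proof}

We now fix $n\in\NN_0$. In the next two statements, all operators on Fock space
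are restricted to $\cF_{\le n}$. Put
\[
\bV(u)\doteq\alpha^{(0)}(u)(\bV)\,,\qquad
W(t)\doteq\int_0^t\!du\;\bV(u)=2\,\widehat{T(t)}\,.
\]
The operator $W(t)$ is bounded and selfadjoint.

\begin{lemma}\label{l4.2}
For each $t\in\RR$, the maps $\alpha^{(0)}(t)$ and $\Ad e^{iW(t)}$ leave
$\fA_{\le n}$ invariant. The function $t\mapsto\alpha^{(0)}(t)(B)$ is norm
continuous for every $B\in\fA_{\le n}$.
\end{lemma}

\begin{proof}
By Lemma~\ref{l3.1}, $\fA_{\le n}$ is generated by $1$ and the operators
$\widehat K$ with $K=|f\rangle\langle g|$, $f,g\in L^2(\RR^s)$. The free dynamics
replaces $f,g$ by $e^{itP^2}f,\,e^{itP^2}g$. So it maps generators to generators,
and it does so norm continuously in $t$ by \eqref{e2.2}. This proves the
assertions about $\alpha^{(0)}$.

Consider next the bounded derivation $\delta\doteq i\,[W(t),\,\cdot\,]$. Operators
acting on different particles commute, so on each $\cF_m$, $m\le n$, one has
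\[
\delta(\widehat K)=2i\sum_{j<k}\sum_l\,[T(t)_{jk},K_l]
=2i\sum_{j<k}\,[T(t)_{jk},\,K_j+K_k]=2i\,\widehat C\,,
\]
where $C\doteq[T(t),\,K\otimes1+1\otimes K]\res\cF_2$. This operator is compact by
Lemma~\ref{l4.1}, hence $\delta(\widehat K)\in\fA_{\le n}$ by Lemma~\ref{l3.1}.
By the Leibniz rule and continuity, $\delta$ maps all of $\fA_{\le n}$ into
itself. The same is then true of the norm convergent series
$e^\delta=\Ad e^{iW(t)}$.
\end{proof}

The interacting dynamics is a norm limit of products of these maps.

\begin{proposition}\label{p4.3}
One has $\alpha(t)(\fA_{\le n})=\fA_{\le n}$ for all $t\in\RR$, and
$t\mapsto\alpha(t)(B)$ is norm continuous for every $B\in\fA_{\le n}$.
\end{proposition}

\begin{proof}
Let $v$ be the norm of $\bV$ on $\cF_{\le n}$. The unitaries
$\Gamma(t)\doteq e^{itH}e^{-itH_0}$ satisfy Duhamel's equation
$\Gamma(t)=1+i\int_0^t du\,\Gamma(u)\bV(u)$. It gives first
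$\|\Gamma(t)-1\|\le v|t|$ and then $\|\Gamma(t)-1-iW(t)\|\le v^2t^2/2$. Since
$\|W(t)\|\le v|t|$, the spectral theorem gives
$\|e^{iW(t)}-1-iW(t)\|\le v^2t^2/2$ as well. Therefore
\[
\big\|e^{itH}-e^{iW(t)}e^{itH_0}\big\|\le v^2t^2\,.
\]
Apply this with $t/k$ in place of $t$, $k\in\NN$, and use the inequality
$\|Y^k-Z^k\|\le k\,\|Y-Z\|$ for unitaries $Y,Z$. The result is
\[
\big\|e^{itH}-\big(e^{iW(t/k)}\,e^{itH_0/k}\big)^k\big\|\le v^2t^2/k\,.
\]
By Lemma~\ref{l4.2}, the adjoint action of each of these products leaves the norm
closed algebra $\fA_{\le n}$ invariant. Letting $k\to\infty$, we obtain
$\alpha(t)(\fA_{\le n})\subset\fA_{\le n}$. Equality holds because $t$ can be
replaced by $-t$. Finally, for $B\in\fA_{\le n}$,
\[
\|\alpha(t)(B)-B\|\le2v|t|\,\|B\|+\|\alpha^{(0)}(t)(B)-B\|\,.
\]
The right hand side tends to $0$ as $t\to0$ by Lemma~\ref{l4.2}, and continuity
at all other times follows from the group law.
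\end{proof}

We thus arrive at Buchholz's theorem.

\begin{theorem}\label{t4.4}
Let $V\in C_0(\RR^s)$ be real and even, and let $\alpha(t)=\Ad e^{itH}$,
$t\in\RR$, with $H$ as in \eqref{e1.1}.
\begin{itemize}
\item[(i)] Each $\alpha(t)$ maps $\ofA$ onto itself.
\item[(ii)] For every $A\in\ofA$, the function $t\mapsto\alpha(t)(A)$ is
continuous with regard to all seminorms $\|\cdot\|_n$, $n\in\NN_0$.
\item[(iii)] There is a unital $\alpha$-invariant C*-subalgebra
$\ofA_\alpha\subset\ofA$, dense with regard to these seminorms, on which $\alpha$
acts pointwise continuously in the operator norm on $\cF$. So
$(\ofA_\alpha,\alpha)$ is a C*-dynamical system.
\end{itemize}
\end{theorem}

\begin{proof}
Since $\alpha(t)(A)\res\cF_{\le n}=\alpha(t)(A\res\cF_{\le n})$, statements (i)
and (ii) follow from Proposition~\ref{p4.3} and the definition of $\ofA$.

For (iii), let $\ofA_\alpha$ be the set of all $A\in\ofA$ for which
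$t\mapsto\alpha(t)(A)$ is norm continuous on $\cF$. It is a unital
$\alpha$-invariant C*-subalgebra. Given $A\in\ofA$ and $\varepsilon>0$, consider
the bounded operator
$A_\varepsilon\doteq\varepsilon^{-1}\int_0^\varepsilon du\,\alpha(u)(A)$. On each
$\cF_{\le n}$ it is the integral of a norm continuous function with values in
$\fA_{\le n}$, so $A_\varepsilon\in\ofA$. Moreover,
$\|\alpha(t)(A_\varepsilon)-A_\varepsilon\|\le2|t|\,\|A\|/\varepsilon$, so
$A_\varepsilon\in\ofA_\alpha$. By (ii), $\|A_\varepsilon-A\|_n\to0$ as
$\varepsilon\to0$ for every $n$, which proves density.
\end{proof}

\section{Summary and outlook}

The stability of $\ofA$ has been derived from three facts. The algebras
$\fA_{\le n}$ are generated by one-particle operators. The commutator of such an
operator with the time averaged interaction is the second quantization of a
compact two-particle operator. And the dynamics is approximated in norm on
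$\cF_{\le n}$ by alternating the free evolution with the exponential of that
average.

The specific form of the Hamiltonian entered only in Lemma~\ref{l4.1}. There it
was used that $V$ is a uniform limit of bounded, square integrable functions and
that the one-particle propagator has a bounded kernel at almost all times. So the
same proof covers discontinuous potentials, such as square wells. By Mehler's
formula it also covers the Hamiltonians with a harmonic trap considered in
\cite{Bu18}, where $P^2$ is replaced by $P^2+\omega^2Q^2$. We have not addressed
the removal of the trap, nor the operators changing the particle number treated
in \cite{Bu20}. It would be of interest to see whether the present reduction
shortens the arguments for those results as well.

\end{document}
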